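\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Zof}[1]{\Zh[\![#1]\!]}
\newcommand{\famS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{clly}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{cnv}{Conventions}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{introthm}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}
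\numberwithin{equation}{section}

\title{Relative extensions of profinite groups\\ with arbitrary kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilkes showed that the second cohomology of a profinite group pair classifies its relative extensions by a finite abelian group. We classify relative extensions by an arbitrary profinite group, and interpret relative cohomology in every higher degree. We then determine exactly when relative cohomological dimension one forces such extensions to split. In particular, it implies projectivity for all pairs with a given peripheral family if and only if the peripheral groups are pro-$p$ for a single prime $p$. For all pairs, dimension one is characterised by an action on a profinite tree.
\end{abstract}

\section{Introduction}

Although cohomology has abelian coefficients, it controls extensions whose kernels are far from abelian. Eilenberg and Mac Lane \cite{EM47} described the extensions of a group $G$ by any group $K$ in terms of $H^2$ and $H^3$ with coefficients in the centre of $K$. For profinite groups there is a second instance of this principle, due to Gruenberg \cite{Gru67}: if all extensions of $G$ by finite abelian groups split, then all extensions of $G$ split.

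Now let $\famS=\{S_x\}_{x\in X}$ be a continuously indexed family of subgroups of a profinite group $G$. A relative extension of $(G,\famS)$ is an extension of $G$ equipped with a continuous family of splittings over the $S_x$. Wilkes \cite[Theorem 5.5]{Wil22} proved that relative extensions by a \emph{finite abelian} group $A$ are classified by $H^2(G,\famS;A)$. His proof uses the finiteness of $A$ to approximate $\famS$ by finite families. In this paper we find the relative forms of both classical theorems, with no restriction on the kernel.

We work with a pair $(G,T)$, where $T$ is any non-empty profinite $G$-space. A family $\famS$ corresponds to $T=\bigsqcup_x G/S_x$. A relative extension by $K$ induces a `relative outer action' (Definition \ref{def:outer}), which one may think of as an outer action of $G$ on $K$ together with lifts to actions of the peripheral groups.

\begin{introthm}{thm:main}
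Let $\alpha$ be a relative outer action of a pair $(G,T)$ on any profinite group $K$, and let $Z$ be the centre of $K$. There is a class $o(\alpha)\in H^3(G,T;Z)$ which vanishes if and only if some relative extension realises $\alpha$. In that case the equivalence classes of such extensions form a torsor under the cokernel of an explicit homomorphism $\delta\colon\Sigma_\alpha\to H^2(G,T;Z)$.
\end{introthm}

For abelian kernels $\delta$ is zero, and we obtain Wilkes' bijection for every profinite module. In general $\delta$ need not vanish, so that, in contrast with the absolute theory, $H^2$ need not act freely. The restriction to degree two can also be removed, in the manner of Holt \cite{Hol79} and Huebschmann \cite{Hue80}.

\begin{introthm}{thm:higher}
For every pair $(G,T)$, every profinite $G$-module $A$ and every $n\geq2$, the group $H^{n+1}(G,T;A)$ classifies the relative crossed $n$-fold extensions of $(G,T)$ by $A$.
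\end{introthm}

Gruenberg's theorem does not carry over unchanged: a pair of dimension one need not be projective \cite[Example 6.5]{Wil22}. It is projective if $G$ is pro-$p$, and then $G$ is a free pro-$p$ product \cite[Theorem 6.9]{Wil22}. If $G$ is prosolvable, it is projective among prosolvable pairs, as Wilkes and Zalesskii \cite{Zal22} showed independently. Zalesskii \cite{Zal24}, building on work of Pop \cite{Pop95} and of Ersoy and Herfort, later described the prosolvable pairs which are projective among all profinite pairs. These include the prosolvable pairs of dimension one with pro-$p$ stabilisers.

We make no assumption on $G$, and find that the range of validity of Gruenberg's theorem is that of Hall's theorem.

\begin{introthm}{thm:hall}
Let $\pi$ be a non-empty set of primes and $K$ a profinite group. The following are equivalent.
\begin{enumerate}[(1)]
\item Whenever $\cd(G,T)\leq1$ and all stabilisers $G_t$ are pro-$\pi$, every relative extension of $(G,T)$ by $K$ splits.
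\item Some prosolvable pro-$\pi$ subgroup of $K$ contains a conjugate of every pro-$\pi$ subgroup of $K$.
\end{enumerate}
\end{introthm}

Theorem \ref{thm:criterion} gives a necessary and sufficient condition when the peripheral family itself is prescribed, together with a finite kernel. The two results combine as follows.

\begin{introthm}{thm:sharp}
Let $\famS=\{S_x\}$ be a continuously indexed family. Every pair with peripheral family $\famS$ and dimension at most one is projective if and only if there is a prime $p$ such that all the $S_x$ are pro-$p$.
\end{introthm}

Finally, the free product decomposition of the pro-$p$ case has a substitute which is valid for all pairs.

\begin{introthm}{thm:tree}
A pair $(G,T)$ has $\cd(G,T)\leq1$ if and only if $G$ acts on a profinite tree, containing $T$ as a $G$-subspace of its vertex space, freely outside $T$.
\end{introthm}

The closest earlier result here is due to Lopes \cite[Corollary 1.2]{Lop26}, following \cite{HZ22,Zal22}. He characterises projective pro-$\cC$ pairs by actions on $\cC$-simply connected graphs, which gives Theorem \ref{thm:tree} for prosolvable $G$. He also shows that an action on a tree does not in general imply projectivity. By Corollary \ref{cor:prop} it does when the stabilisers are pro-$p$.

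Section \ref{sec:background} fixes a cochain model for relative cohomology. Section \ref{sec:ext} contains the classification of relative extensions, and Section \ref{sec:higher} treats higher degrees. Trees are constructed in Section \ref{sec:trees}, and the splitting theorems are proved in Section \ref{sec:projective}.

\begin{cnv}
The following hold throughout.
\begin{itemize}
\item Groups, modules and spaces are profinite, subgroups are closed, and maps and actions are continuous. Actions are on the left.
\item We write $\iota_k$ for the automorphism $x\mapsto kxk^{-1}$, and $R'$ for the closed commutator subgroup of $R$. Modules, including centres, are written additively when convenient.
\item The classification of finite simple groups enters only through a theorem of Revin and Vdovin, used in Theorem \ref{thm:hall} when $|\pi|>1$.
\end{itemize}
\end{cnv}

\section{Background}\label{sec:background}

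\subsection{Profinite spaces and modules}

We use the following standard facts; see \cite[Chapters 5--7]{RZ00}. A function between profinite spaces is continuous if its graph is closed. A $G$-space is an inverse limit of finite $G$-sets, and the orbit map of a free action has a continuous section. The $G$-modules form an abelian category with enough projectives and exact inverse limits. Projectivity of a module can be tested on surjections of finite modules, and is preserved by restriction to subgroups. A group of cohomological dimension at most one is projective.

We write $\Zof W$ for the free $\Zh$-module on a space $W$, and $\Delta_W$ for the kernel of the augmentation $\Zof W\to\Zh$.

\begin{lem}\label{lem:free}
If $G$ acts on $W$ freely outside a closed invariant subspace $W_0$, then $\Zof W/\Zof{W_0}$ is a projective $G$-module.
\end{lem}
\begin{proof}
Let $A\to B$ be a surjection of finite modules. A map from our module to $B$ is an equivariant map $f\colon W\to B$ vanishing on $W_0$. The set where $f\neq0$ is a clopen free $G$-subspace, so has the form $G\times W_1$. Lift $f$ to $A$ on $W_1$, extend equivariantly, and extend by zero elsewhere.
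\end{proof}

\subsection{Relative cohomology}

A \emph{pair} $(G,T)$ is a group $G$ with a non-empty $G$-space $T$; this is called a pile in \cite{HZ22}. A map of pairs is a homomorphism together with an equivariant map of spaces. A family $\famS=\{S_x\}_{x\in X}$ of subgroups, with $X\neq\emptyset$, is \emph{continuously indexed} if $\{(s,x):s\in S_x\}$, also denoted $\famS$, is closed in $G\times X$. It determines the $G$-space $G/\famS=\bigsqcup_xG/S_x$, a quotient of $G\times X$.

For a $G$-module $A$ set
\[H^{n+1}(G,T;A)=\Ext^n_{\Zof G}(\Delta_T,A).\]
As $\Delta_T$ is $\Zh$-projective, for finite $A$ this is $H^n(G;\Hom(\Delta_T,A))$, with $\Hom(\Delta_T,A)$ discrete. For $T=G/\famS$ it is therefore the group $H^{n+1}(G,\famS;A)$ of \cite{Wil22}. We write $\cd(G,T)\leq1$ if $H^2(G,T;A)=0$ for all finite $A$. This is the same as $\cd_p\leq1$ for all $p$ in the sense of \cite{Wil22}, and holds exactly when $\Delta_T$ is projective.

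Let $C^n(T;A)$ be the group of maps $G^n\times T\to A$, with coboundary
\begin{multline*}
df(g_1,\dots,g_{n+1},t)=g_1f(g_2,\dots,g_{n+1},t)\\
+\sum_{i=1}^n(-1)^if(g_1,\dots,g_ig_{i+1},\dots,g_{n+1},t)+(-1)^{n+1}f(g_1,\dots,g_n,g_{n+1}t).
\end{multline*}
The maps independent of $t$ form the usual complex $C^\bullet(G;A)$. Put
\[C^{n+1}(G,T;A)=C^n(T;A)/C^n(G;A).\]
This complex computes $H^\bullet(G,T;A)$. Indeed, a $\Zh$-projective $G$-module $M$ has the projective bar resolution $\Zof{G^{\bullet+1}}\widehat\otimes M$. Apply this construction, followed by $\Hom_G(-,A)$, to the $\Zh$-split sequence $0\to\Delta_T\to\Zof T\to\Zh\to0$. The result is a short exact sequence of complexes whose first two terms are $C^\bullet(G;A)$ and $C^\bullet(T;A)$.

\section{Relative extensions and cohomology}\label{sec:ext}

\begin{defn}
A \emph{relative extension} $(E,Y)$ of $(G,T)$ by $K$ consists of an extension $1\to K\to E\to G\to1$, an $E$-space $Y$, and an equivariant surjection $Y\to T$ on each fibre of which $K$ acts freely and transitively. A \emph{morphism} of relative extensions is a map of pairs over $(G,T)$. An \emph{equivalence} is a morphism which is the identity on $K$. A \emph{splitting} is a morphism from $(G,T)$ itself.
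\end{defn}

These are the rigid epimorphisms of \cite{HZ22}. They can be composed, and pulled back along any map of pairs by taking fibre products of groups and of spaces. If $L\leq K$ is normal in $E$, then $(E/L,L\backslash Y)$ is a relative extension by $K/L$, of which $(E,Y)$ is in turn a relative extension by $L$.

Let us check that for $T=G/\famS$ we recover Wilkes' notion. There $Y$ is replaced by a map $q\colon\famS\to E$ which restricts to a homomorphic section $q_x$ over each $S_x$, taken up to conjugation by maps $k\colon X\to K$. Given $q$, put $Y=\bigsqcup_xE/q_x(S_x)$. Given $Y$, lift $x\mapsto1S_x$ to a map $x\mapsto y_x\in Y$, and let $q_x(s)$ be the unique lift of $s$ fixing $y_x$. Then $q$ has closed graph, and $(e,x)\mapsto ey_x$ identifies $\bigsqcup_xE/q_x(S_x)$ with $Y$. The other lifts are $x\mapsto k(x)y_x$, and these conjugate $q_x$ by $k(x)$. So the equivalence classes agree. A splitting is a homomorphic section of $E\to G$ which restricts to $q$ after such a conjugation.

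\subsection{Markings}

The difficulty met in \cite[Section 5.1]{Wil22} is that coset representatives for the $S_x$ cannot be chosen continuously. We choose instead a section $t\mapsto y_t$ of $Y\to T$, which exists because $K$ acts freely. Let $c(g,t)\in E$ be the unique lift of $g$ taking $y_t$ to $y_{gt}$. It has closed graph, and
\begin{equation}\label{eq:marking}
c(gh,t)=c(g,ht)\,c(h,t).
\end{equation}
Call a map $c\colon G\times T\to E$ a \emph{marking} if it satisfies \eqref{eq:marking} and $c(g,t)$ lifts $g$. Such cocycles on the transformation groupoid are also used in \cite{Lop26}.

A marking determines $Y$ as the space $K\times T$ on which a lift $e$ of $g$ acts by
\[e\cdot(k,t)=(ek\,c(g,t)^{-1},gt),\]
and this formula makes any marked extension into a relative extension. Changing the section by $k\colon T\to K$ replaces $c$ by
\[c^k(g,t)=k(gt)\,c(g,t)\,k(t)^{-1}.\]
A homomorphism $f\colon E\to\widetilde E$ over $G$ underlies a morphism exactly when it takes some marking of $(E,Y)$ to one of $(\widetilde E,\widetilde Y)$; the map of spaces is then $(k,t)\mapsto(f(k),t)$. In particular, $(E,Y)$ splits exactly when it has a marking independent of $t$.

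\begin{defn}\label{def:outer}
A \emph{relative outer action} of $(G,T)$ on $K$ is a family of automorphisms $\alpha(g,t)$ of $K$ such that $(g,t,k)\mapsto\alpha(g,t)(k)$ is continuous,
\[\alpha(gh,t)=\alpha(g,ht)\,\alpha(h,t),\]
and the class of $\alpha(g,t)$ in $\Out K$ does not depend on $t$. A marking $c$ \emph{induces} $\alpha$ if $c(g,t)$ acts on $K$ by conjugation as $\alpha(g,t)$. A relative extension \emph{realises} $\alpha$ if one of its markings induces $\alpha$.
\end{defn}

Every relative extension realises some $\alpha$, and the others that it realises are precisely the $\iota_{k(gt)}\alpha(g,t)\iota_{k(t)}^{-1}$. It therefore suffices to classify those realising a fixed $\alpha$. Fix also a point $t_0\in T$ and put $\beta_g=\alpha(g,t_0)$. The centre $Z$ of $K$ is a $G$-module via $\beta$.

\subsection{The obstruction}

Let $\cN$ be the set of maps $\eta\colon G\times T\to K$ with
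\[\iota_{\eta(g,t)}\alpha(g,t)=\beta_g,\qquad\eta(g,t_0)=1.\]
The first condition determines a function $G\times T\to K/Z$ with closed graph. Composing it with a section of $K\to K/Z$ which preserves the identity shows that $\cN\neq\emptyset$. Thus $\cN$ is a torsor under the group of $z\in C^1(T;Z)$ vanishing on $G\times\{t_0\}$, which we identify with $C^2(G,T;Z)$.

For $\eta\in\cN$ define
\begin{equation}\label{eq:zeta}
\zeta(g,h,t)=\beta_g(\eta(h,t))\,\eta(g,ht)\,\eta(gh,t)^{-1}.
\end{equation}
To see which identities $\zeta$ satisfies, take formal symbols $k\,c(g,t)$ with the partial multiplication
\begin{equation}\label{eq:groupoid}
k\,c(g,ht)\cdot k'c(h,t)=k\,\alpha(g,ht)(k')\,c(gh,t).
\end{equation}
This is associative by the condition on $\alpha$. The symbol $r(g,t)=\eta(g,t)c(g,t)$ acts on $K$ as $\beta_g$, and $r(g,ht)r(h,t)=\zeta(g,h,t)r(gh,t)$. Comparing actions on $K$, and bracketing a triple product in both ways, gives
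\begin{align}
\beta_g\beta_h&=\iota_{\zeta(g,h,t)}\beta_{gh},\label{eq:S1}\\
\zeta(g,h,lt)\,\zeta(gh,l,t)&=\beta_g(\zeta(h,l,t))\,\zeta(g,hl,t).\label{eq:S2}
\end{align}
By \eqref{eq:S1} we have $\zeta(g,h,t)=\omega(g,h,t)\zeta(g,h,t_0)$ with $\omega\in C^2(T;Z)$. Substituting this in \eqref{eq:S2} shows that $d\omega$ is independent of $t$. So $\omega$ defines a cocycle in $C^3(G,T;Z)$. By \eqref{eq:zeta}, replacing $\eta$ by $z\eta$ adds $dz$ to this cocycle. We obtain a class
\[o(\alpha)=[\omega]\in H^3(G,T;Z)\]
independent of $\eta$.

Let $\cN_0$ be the set of $\eta\in\cN$ for which $\zeta$ is independent of $t$; that is, for which $\omega$ is zero in $C^3(G,T;Z)$. We have shown that $\cN_0$ is non-empty exactly when $o(\alpha)=0$, and that it is then a torsor under the group of cocycles in $C^2(G,T;Z)$.

\subsection{Extensions and cochains}

Let $(E,c)$ be a marked extension inducing $\alpha$. Put $r(g)=c(g,t_0)$ and $\eta(g,t)=r(g)c(g,t)^{-1}$, so that $\eta\in\cN$. Equation \eqref{eq:groupoid} holds in $E$, whence $\zeta(g,h,t)=r(g)r(h)r(gh)^{-1}$ and $\eta\in\cN_0$.

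Conversely let $\eta\in\cN_0$, and omit $t$ from the notation for $\zeta$. We have $\beta_1=\mathrm{id}$. Evaluating \eqref{eq:zeta} at $t_0$ and at $h^{-1}t_0$ respectively gives $\zeta(g,1)=\zeta(1,h)=1$. Now \eqref{eq:S1} and \eqref{eq:S2} are Schreier's conditions for
\[(k,g)(k',h)=(k\,\beta_g(k')\,\zeta(g,h),\,gh)\]
to be a group law on $K\times G$. Multiplication is continuous and inversion has closed graph, so this is a profinite extension of $G$ by $K$. By \eqref{eq:zeta}, $c(g,t)=(\eta(g,t)^{-1},g)$ is a marking. It induces $\alpha$ and returns the cochain $\eta$. If $\eta$ came from $(E,c)$, then $(k,g)\mapsto kr(g)$ is an isomorphism onto $E$ preserving markings. Hence $\cN_0$ parametrises the marked extensions inducing $\alpha$.

\subsection{Conclusion}

It remains to forget the marking. For $k\colon T\to K$ put
\[\delta k(g,t)=\alpha(g,t)(k(t))\,k(gt)^{-1},\]
so that $c^k=(\delta k)^{-1}c$. Let $\Sigma_\alpha$ be the group of those $k$ for which $\delta k$ takes values in $Z$. These are exactly the $k$ for which $c^k$ again induces $\alpha$. For $k,k'\in\Sigma_\alpha$ the definition gives
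\[\delta(kk')=\delta k+\delta k',\qquad\delta k(gh,t)=g\,\delta k(h,t)+\delta k(g,ht).\]
So $\delta$ defines a homomorphism $\Sigma_\alpha\to H^2(G,T;Z)$.

Passing from $c$ to $c^k$ multiplies $\eta(g,t)$ by $\delta k(g,t)\,\delta k(g,t_0)^{-1}$. This is the action on $\cN_0$ of the cocycle $\delta k\in C^2(G,T;Z)$. All coboundaries occur in this way, since $\delta k=dk$ when $k$ takes values in $Z$. Dividing $\cN_0$ by the action of $\Sigma_\alpha$ now proves the following.

\begin{theorem}\label{thm:main}
Let $\alpha$ be a relative outer action of a pair $(G,T)$ on any profinite group $K$, and let $Z$ be the centre of $K$. The class $o(\alpha)\in H^3(G,T;Z)$ vanishes if and only if some relative extension realises $\alpha$. In that case the equivalence classes of such extensions form a torsor under the cokernel of $\delta\colon\Sigma_\alpha\to H^2(G,T;Z)$.
\end{theorem}

\begin{clly}\label{cor:abelian}
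For every profinite $G$-module $A$, the equivalence classes of relative extensions of $(G,T)$ by $A$ are in bijection with $H^2(G,T;A)$, compatibly with pullback. Given relative extensions with classes $\xi\in H^2(G,T;A)$ and $\tilde\xi\in H^2(G,T;\widetilde A)$, a module map $\phi\colon A\to\widetilde A$ extends to a morphism between them if and only if $\phi_*\xi=\tilde\xi$. In particular, a relative extension splits if and only if its class is zero.
\end{clly}
\begin{proof}
Here $\zeta=d\eta$ and $\delta k=dk$, so the bijection is $(E,Y)\mapsto[\eta]$. Markings pull back to markings, and changing $t_0$ alters $\eta$ only by a function of $g$; this gives compatibility with pullback. A morphism extending $\phi$ takes a marking to a marking, and for these $\tilde\eta=\phi\eta$. Conversely, if $\phi_*\xi=\tilde\xi$ we may choose markings with $\tilde\eta=\phi\eta$. Then $(a,g)\mapsto(\phi(a),g)$ is a homomorphism preserving markings. For the last statement take $A=0$.
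\end{proof}

\begin{example}
Let $G=\langle g\rangle$ have order two and act trivially on $T=\{t_0,t_1\}$. Let $K$ be dihedral of order eight, with non-commuting involutions $u,v$. Put $\alpha(g,t_0)=\mathrm{id}$ and $\alpha(g,t_1)=\iota_u$; this is realised in $K\times G$. The group $H^2(G,T;Z)=\Hom(G,Z)$ has order two, and is generated by the class of $\delta k$, where $k(t_0)=1$ and $k(t_1)=v$. So only one class of relative extensions realises $\alpha$.
\end{example}

\section{Higher degrees}\label{sec:higher}

\subsection{Covers of dimension one}

The next proposition takes the place of a free presentation. The control it gives over the kernel will be needed in Section \ref{sec:projective}.

\begin{prop}\label{prop:cover}
Every pair $(G,T)$ has a relative extension $(F,W)$ with prosolvable kernel such that $\cd(F,W)\leq1$. Any subgroup of $F$ acting freely on $W$ is a projective group.
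\end{prop}
\begin{proof}
Start with $(G_0,T_0)=(G,T)$. Given $(G_i,T_i)$, choose an exact sequence $0\to M_i\to P_i\to\Delta_{T_i}\to0$ with $P_i$ projective. Let $\xi_i\in H^2(G_i,T_i;M_i)$ be its class, and $(G_{i+1},T_{i+1})$ the corresponding relative extension. Any $\xi\in H^2(G_i,T_i;A)$ has the form $\phi_*\xi_i$. By Corollary \ref{cor:abelian}, $(G_{i+1},T_{i+1})$ has a morphism to the extension with class $\xi$. So the pullback of $\xi$ to $(G_{i+1},T_{i+1})$ is zero.

The inverse limit $(F,W)$ is a relative extension of $(G,T)$ with prosolvable kernel. A cocycle $F\times W\to A$ with values in a finite module comes from some $(G_i,T_i)$, and becomes a coboundary at the next stage. Thus $\cd(F,W)\leq1$.

If $R\leq F$ acts freely on $W$, then $0\to\Delta_W\to\Zof W\to\Zh\to0$ is a projective resolution over $R$. So $\cd R\leq1$.
\end{proof}

\subsection{Crossed extensions}

Recall that a crossed module is a homomorphism $\partial\colon C_2\to C_1$, with an action of $C_1$ on $C_2$ by automorphisms, such that $\partial({}^xa)=x\partial(a)x^{-1}$ and ${}^{\partial a}b=aba^{-1}$. Its kernel is central in $C_2$.

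\begin{defn}
Let $n\geq2$. A \emph{relative crossed $n$-fold extension} $\cC$ of $(G,T)$ by a $G$-module $A$ is an exact sequence
\[0\to A\to C_n\to\dots\to C_2\xrightarrow{\partial}C_1\to G\to1,\]
together with a space $Y$ making $(C_1,Y)$ a relative extension of $(G,T)$ by $N=\partial C_2$. We require that $\partial$ be a crossed module, that $C_i$ be a $G$-module for $i\geq3$, and that all maps be $C_1$-equivariant. A \emph{morphism} is a map of sequences, respecting the actions and equal to the identity on $A$, whose last component is given as a morphism of relative extensions. \emph{Equivalence} is the relation generated by morphisms.
\end{defn}

Call $\cC$ \emph{abelian} if $C_2$ is abelian. Such an object is the same as an exact sequence of $G$-modules
\[0\to A\to C_n\to\dots\to C_2\to N\to0\]
together with a relative extension by $N$. The latter has a class in $\Ext^1(\Delta_T,N)$. An $n$-fold module extension of $\Delta_T$ by $A$ likewise consists of such a sequence and a module extension of $\Delta_T$ by $N$. In both settings, a map of the displayed sequences extends to a morphism exactly when it takes one class to the other; for relative extensions this is Corollary \ref{cor:abelian}. Yoneda's description of $\Ext$ therefore shows that abelian objects, modulo morphisms between abelian objects, are classified by $\Ext^n(\Delta_T,A)=H^{n+1}(G,T;A)$.

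Now take any $\cC$. Call a morphism $f\colon(F,W)\to(C_1,Y)$ of relative extensions of $(G,T)$ \emph{good} if $R=\ker(F\to G)$ is projective. Proposition \ref{prop:cover}, applied to $(C_1,Y)$, provides a good morphism $f_0$ which is itself a relative extension of $(C_1,Y)$.

For good $f$, replace $C_2\to C_1$ by the crossed module $D=C_2\times_NR\to F$, and $Y$ by $W$. This gives an object $f^*\cC$. The central extension $0\to\ker\partial\to D\to R\to1$ splits, so
\[0\to\ker\partial\to D/D'\to R/R'\to0\]
is exact. Passing to $D/D'\to F/R'$ and $R'\backslash W$ thus gives an abelian object $\cC_f$, with morphisms $\cC\leftarrow f^*\cC\to\cC_f$.

The cohomology class of $\cC_f$ does not depend on $f$. Indeed, a factorisation of one good morphism through another induces a morphism of the abelian objects. Pulling $f_0$ back along $f$ and applying Proposition \ref{prop:cover} gives a good morphism which factors through both $f$ and $f_0$.

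A morphism $\cC\to\widetilde\cC$ with last component $m$ induces a morphism $\cC_f\to\widetilde\cC_{mf}$, so this class is an invariant of equivalence. Finally, if $\cC$ is abelian then $f^*\cC\to\cC$ factors through $\cC_f$, so the invariant is the class already attached to $\cC$. Since every object is equivalent to an abelian one, we have proved the following.

\begin{theorem}\label{thm:higher}
For every pair $(G,T)$, every profinite $G$-module $A$ and every $n\geq2$, the assignment $\cC\mapsto[\cC_f]$ is a bijection from the equivalence classes of relative crossed $n$-fold extensions of $(G,T)$ by $A$ to $H^{n+1}(G,T;A)$.
\end{theorem}

\section{Dimension one and profinite trees}\label{sec:trees}

A profinite graph is a space $D$ with a closed subspace $V$ of vertices and two retractions $d_0,d_1\colon D\to V$. The map $\partial=d_1-d_0$ sends $\Zof D/\Zof V$ to $\Delta_V$. The graph is \emph{connected} if $\partial$ is onto, and a \emph{tree} if $\partial$ is an isomorphism \cite[Chapter 2]{Rib17}. In the graphs which we construct, the edge set $\cE=D\smallsetminus V$ is closed, so that the domain of $\partial$ is $\Zof\cE$.

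\begin{lem}\label{lem:malnormal}
If $\cd(G,V)\leq1$, then distinct points $v,w\in V$ have $G_v\cap G_w=1$.
\end{lem}
\begin{proof}
Otherwise $H=G_v\cap G_w$ has an open normal subgroup $U$ of index $m>1$. The indicator function of an $H$-invariant clopen set containing $w$ but not $v$ gives an $H$-map $\Delta_V\to\mathbb Z/m$ with $w-v\mapsto1$. Lift it through the augmentation $(\mathbb Z/m)[H/U]\to\mathbb Z/m$. The image of $w-v$ is $H$-invariant, so has augmentation zero, a contradiction.
\end{proof}

By a \emph{$(G,T)$-graph} we mean a connected $G$-graph with closed edge set on which $G$ acts freely, together with a $G$-embedding of $T$ in the vertex space. We next show that in dimension one this structure lifts to the maximal abelian cover.

\begin{lem}\label{lem:step}
Suppose $\cd(G,T)\leq1$, and let $D$ be a $(G,T)$-graph. There is a $(G,T)$-graph $\widetilde D$ with a $G$-map of graphs $\widetilde D\to D$ which takes edges to edges, is the identity on $T$, and induces the zero map on $\ker\partial$.
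\end{lem}
\begin{proof}
Fix $t_0\in T$. Define
\[\widetilde V=\{z\in\Zof\cE:t_0+\partial z\in V\},\qquad
\widetilde\cE=\{(z,e)\in\widetilde V\times\cE:t_0+\partial z=d_0e\},\]
where $(z,e)$ runs from $z$ to $z+e$. Map this graph to $D$ by $z\mapsto t_0+\partial z$ and $(z,e)\mapsto e$.

Since $\Delta_T$ is projective, its inclusion in $\Delta_V$ lifts through $\partial$ to a $G$-map $\rho\colon\Delta_T\to\Zof\cE$. The formulae
\[g*z=gz+\rho(gt_0-t_0),\qquad g*(z,e)=(g*z,ge)\]
define an action on $\widetilde D$ covering that on $D$. In particular it is free on edges. The map $t\mapsto\rho(t-t_0)$ is an equivariant lift of the inclusion of $T$.

Let $\lambda\colon\Zof{\widetilde V}\to\Zof\cE$ be the linear extension of the inclusion of $\widetilde V$. Then $\lambda\partial(z,e)=e$. So the map $\Zof{\widetilde\cE}\to\Zof\cE$ equals $\lambda\partial$, and it kills $\ker\partial$.

It remains to prove connectedness. Write $D$ as an inverse limit of finite connected graphs $D_i$, by maps taking edges to edges. Then $\widetilde D$ is the inverse limit of the finite graphs obtained from the $D_i$ by the same definition with coefficients $\mathbb Z/m$, for $m\geq2$. Every cycle of $D_i$ modulo $m$ is the chain of a closed path at $t_0$. Hence every vertex $z$ of the new finite graph is the chain of a path starting at $t_0$, and this path lifts to one from $0$ to $z$. These finite graphs are therefore connected, and so is their limit.
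\end{proof}

\begin{theorem}\label{thm:tree}
A pair $(G,T)$ has $\cd(G,T)\leq1$ if and only if $G$ acts on a profinite tree, containing $T$ as a $G$-subspace of its vertex space, freely outside $T$.
\end{theorem}
\begin{proof}
Given such a tree $D$, Lemma \ref{lem:free} shows that $\Delta_V\cong\Zof D/\Zof V$ and $\Delta_V/\Delta_T\cong\Zof V/\Zof T$ are projective. So $\Delta_T$ is projective.

Conversely, let $D_0$ have vertex space $G\sqcup T$ and edge space $G\times T$, with $(g,t)$ joining $g$ to $t$. This is a $(G,T)$-graph. Put $D_{i+1}=\widetilde D_i$ and $D=\varprojlim D_i$. By Lemma \ref{lem:step} and exactness of inverse limits, $D$ is a $(G,T)$-graph and a tree. In particular $\Delta_V\cong\Zof\cE$ is projective. If $g\neq1$ fixes a vertex $v$ of $D$, then it fixes the image of $v$ in $D_0$, which must be a point $t\in T$. Thus $g$ fixes both $v$ and $t$ in $D$, and $v=t$ by Lemma \ref{lem:malnormal}.
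\end{proof}

\section{Projective profinite group pairs}\label{sec:projective}

We call $(G,T)$ \emph{projective} if all its relative extensions with finite kernel split. For $T=G/\famS$ this agrees with the definition by finite lifting problems in \cite[Section 6]{Wil22}. Indeed, such a problem is solvable exactly when its pullback splits; and an extension $(E,q)$ with finite kernel $K$ is the pullback of $E/U\to E/KU$, for any open normal $U$ with $U\cap K=1$. For general $T$ compare \cite[Section 5]{HZ22}.

\subsection{Reducing the kernel}

We have two ways of making a kernel smaller. The first is the usual d\'evissage, as in \cite[Proposition 6.6]{Wil22}.

\begin{lem}\label{lem:devissage}
Let $(E,Y)$ be a relative extension of $(G,T)$ by $K$.
\begin{enumerate}[(a)]
\item Let $L\leq K$ be normal in $E$. If all relative extensions of $(G,T)$ by $L$ split, then any splitting of $(E/L,L\backslash Y)$ lifts to one of $(E,Y)$.
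\item Suppose that each non-trivial $L\leq K$ normal in $E$ has a proper subgroup $L_1$, normal in $E$, such that all relative extensions of $(G,T)$ by $L/L_1$ split. Then $(E,Y)$ splits.
\item If $\cd(G,T)\leq1$ and $K$ is prosolvable, then $(E,Y)$ splits.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), pull $(E,Y)$ back along the given splitting, and split the resulting extension by $L$. For (b), order the splittings of the quotients $(E/L,L\backslash Y)$ by lifting. There is one with $L=K$, and inverse limits give upper bounds for chains. By (a), a maximal element has $L=1$. For (c), take $L_1=L'$ and use Corollary \ref{cor:abelian}.
\end{proof}

The second is a relative Frattini argument. The idea of passing to normalisers of Sylow subgroups comes from the absolute case; for related arguments in free products see \cite{GH10,Zal24}.

\begin{lem}\label{lem:frattini}
Let $(E,Y)$ be a relative extension of $(G,T)$ by $K$, and let $\Omega$ be a finite $E$-set on which $K$ is transitive. Suppose that every stabiliser $E_y$ fixes a point of $\Omega$. Then for each $P\in\Omega$ there is a relative extension of $(G,T)$ by the stabiliser $K_P$ which has a morphism to $(E,Y)$.
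\end{lem}
\begin{proof}
Write $Y=\varprojlim Y_i$ with the $Y_i$ finite $E$-sets. For $y\in Y$, the group $E_y=\bigcap_iE_{y_i}$ lies in the open stabiliser of a point of $\Omega$, and hence so does some $E_{y_i}$. This gives an equivariant map to $\Omega$ from the preimage of the orbit $Ey_i$, an invariant clopen neighbourhood of $y$. Take finitely many such neighbourhoods covering $Y$ and make them disjoint. We obtain an equivariant map $f\colon Y\to\Omega$.

As $K$ is transitive on $\Omega$, the group $E_P$ maps onto $G$, and $f^{-1}(P)$ meets each fibre of $Y\to T$ in exactly one $K_P$-orbit. So $(E_P,f^{-1}(P))$ is the required extension.
\end{proof}

\subsection{Prescribed peripheral groups}

Fix a continuously indexed family $\famS$ of subgroups of some group $L$. A \emph{homomorphism from $\famS$} to a group is a map which is a homomorphism on each $S_x$. A \emph{pair with peripheral family $\famS$} is a pair $(G,G/\famS)$ defined by a homomorphism $\famS\to G$ which is injective on each $S_x$.

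\begin{theorem}\label{thm:criterion}
For a finite group $K$ the following are equivalent.
\begin{enumerate}[(1)]
\item For every pair with peripheral family $\famS$ and dimension at most one, all relative extensions by $K$ split.
\item For every homomorphism $\sigma\colon\famS\to\Aut K$ there is a subgroup $M\leq\Aut K$ such that $M\Inn K=\Aut K$, the group $M\cap\Inn K$ is solvable, and $M$ contains a conjugate of each $\sigma(S_x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2), and let $(E,q)$ be a relative extension as in (1). Let $\sigma$ be the composite of $q$ with the conjugation action $E\to\Aut K$. Then $K$ acts transitively on $\Omega=(\Aut K)/M$ with solvable stabilisers, and each conjugate of each $q_x(S_x)$ fixes a point. Lemmas \ref{lem:frattini} and \ref{lem:devissage}(c) give a splitting.

Assume (1), and let $\sigma$ be given. Since $L$ embeds in the product of its finite quotients, we may enlarge it to a product of non-abelian simple alternating groups, each of order greater than $|K|$. Put
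\[E_0=L\times\Aut K,\qquad G_0=L\times\Out K.\]
Embed $\famS$ in $E_0$ by $s\mapsto(s,\sigma(s))$, and thence in $G_0$. Then $(E_0,E_0/\famS)$ is a relative extension of $(G_0,G_0/\famS)$ by $\Inn K$; let $c$ be a marking of it.

Apply Proposition \ref{prop:cover} to $(G_0,G_0/\famS)$ to obtain a pair $(G,T)$ of dimension at most one. By the comparison at the start of Section \ref{sec:ext}, it has peripheral family $\famS$. The composite
\[\alpha\colon G\times T\to G_0\times G_0/\famS\xrightarrow{c}E_0\to\Aut K\]
is a relative outer action on $K$, and $s\mapsto\alpha(s,1S_x)$ is conjugate to $\sigma|_{S_x}$ for each $x$. Since $H^3(G,T;Z(K))=0$, Theorem \ref{thm:main} provides a relative extension realising $\alpha$. By (1) it splits. Hence for some $k\colon T\to K$ the automorphism
\[\psi(g)=\iota_{k(gt)}\,\alpha(g,t)\,\iota_{k(t)}^{-1}\]
is independent of $t$, and $\psi$ is a homomorphism lifting the surjection $G\to\Out K$.

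The group $M=\psi(G)$ supplements $\Inn K$ and contains a conjugate of each $\sigma(S_x)$. Moreover $M\cap\Inn K$ is a quotient of $\ker(G\to\Out K)$, which has a prosolvable normal subgroup with quotient $L$. As $L$ has no non-trivial quotient of order at most $|K|$, the group $M\cap\Inn K$ is solvable.
\end{proof}

\subsection{Prescribed primes}

A finite group has Hall's property $D_\pi$ if some $\pi$-subgroup contains a conjugate of every $\pi$-subgroup. That subgroup is then a Hall $\pi$-subgroup; if it is solvable, the group has property $D_\pi^s$. We use two results on finite groups.
\begin{itemize}
\item If $N$ is normal in $H$, then $H$ has $D_\pi$ if and only if both $N$ and $H/N$ have $D_\pi$ (Revin--Vdovin \cite[Theorem 7.7]{RV06}). In particular $D_\pi^s$ passes to normal subgroups and quotients.
\item If $S$ acts on $K$ and their orders are coprime, then $S$ leaves invariant a Sylow $\ell$-subgroup of $K$ for every prime $\ell$ (\cite[8.2.3]{KS04}, with the odd order theorem).
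\end{itemize}
When $\pi=\{p\}$ and $S$ is a $p$-group, both follow from Sylow's theorems.

\begin{theorem}\label{thm:hall}
Let $\pi$ be a non-empty set of primes and $K$ a profinite group. The following are equivalent.
\begin{enumerate}[(1)]
\item Whenever $\cd(G,T)\leq1$ and all stabilisers $G_t$ are pro-$\pi$, every relative extension of $(G,T)$ by $K$ splits.
\item Some prosolvable pro-$\pi$ subgroup of $K$ contains a conjugate of every pro-$\pi$ subgroup of $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2), and let $(E,Y)$ be an extension as in (1). Each $E_y$ is isomorphic to some $G_t$, so is pro-$\pi$.

Suppose first that $K$ is finite, so has $D_\pi^s$, and induct on $|K|$. By parts (a) and (c) of Lemma \ref{lem:devissage} we may assume that $K$ is characteristically simple and not solvable. If some prime of $\pi$ divides $|K|$, let $\Omega$ be the set of Hall $\pi$-subgroups of $K$. Otherwise let $\Omega$ be the set of Sylow $\ell$-subgroups, for a prime $\ell$ dividing $|K|$. In both cases $E$ acts on $\Omega$ and $K$ acts transitively. Any $P\in\Omega$ is non-trivial and proper, hence not characteristic, so $N_K(P)\neq K$. Also $N_K(P)$ has $D_\pi^s$, since it has a normal solvable Hall $\pi$-subgroup, namely $P$ or $1$.

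The image $S$ of a stabiliser $E_y$ in $\Aut K$ is a $\pi$-group, and we claim that it fixes a point of $\Omega$. In the second case this is the result on coprime action. In the first, $K\rtimes S$ has $D_\pi$, so $S$ lies in a Hall $\pi$-subgroup $H$ of it and fixes $H\cap K\in\Omega$. Lemma \ref{lem:frattini} and induction now give a splitting.

For general $K$, every $\pi$-subgroup of a finite quotient of $K$ is the image of a pro-$\pi$ subgroup of $K$, because free pro-$\pi$ groups are projective. So all finite quotients of $K$ have $D_\pi^s$. Given $1\neq L\leq K$ normal in $E$, choose an open normal subgroup $U$ of $E$ not containing $L$. Then $L/(L\cap U)$ is normal in $K/(K\cap U)$, so has $D_\pi^s$. Lemma \ref{lem:devissage}(b) applies, proving (1).

Now assume (1). Let $\cC$ be either the class of finite $\pi$-groups or that of solvable finite $\pi$-groups. Let $\famS$ be a continuously indexed family of pro-$\cC$ subgroups of $K$. We claim that some pro-$\cC$ subgroup of $K$ contains a conjugate of every $S_x$.

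Let $G$ be the free pro-$\cC$ product of $\famS$ \cite[Chapter 5]{Rib17}, and let $A$ be a finite $p$-primary $G$-module. If $p\in\pi$, relative extensions by $A$ are pro-$\cC$ and split by the universal property. If $p\notin\pi$, then $H^1(G;\Hom(\Delta_{G/\famS},A))=0$. So $\cd(G,G/\famS)\leq1$. By (1), the relative extension $K\times G$ with $q_x(s)=(s,s)$ splits. This gives a homomorphism $G\to K$ which is conjugate to the inclusion on each $S_x$, and its image proves the claim.

Choose a Sylow $p$-subgroup of $K$ for each $p\in\pi$. Each open normal subgroup contains almost all of these. Together with the trivial group, they therefore form a family continuously indexed by the one-point compactification of $\pi$. The claim gives a prosolvable pro-$\pi$ subgroup $P$ containing a Sylow $p$-subgroup of $K$ for every $p\in\pi$. Thus $P$ is a maximal pro-$\pi$ subgroup. For any pro-$\pi$ subgroup $Q$, the claim gives a pro-$\pi$ subgroup containing conjugates of both $P$ and $Q$. By maximality it is a conjugate of $P$, which proves (2).
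\end{proof}

\begin{example}
For $K=\mathrm{PSL}_2(7)$ the conditions hold when $\pi=\{3,7\}$. They fail when $\pi=\{2,7\}$, as there is no subgroup of order $56$. They also fail when $\pi=\{2,3\}$, as there are two conjugacy classes of subgroups of order $24$.
\end{example}

\subsection{When dimension one implies projectivity}

When $\pi=\{p\}$, condition (2) of Theorem \ref{thm:hall} holds for every $K$. We obtain a version of \cite[Theorem 6.9]{Wil22} in which only the peripheral groups are required to be pro-$p$.

\begin{clly}\label{cor:prop}
Let $(G,T)$ be any pair whose stabilisers are pro-$p$. The following are equivalent.
\begin{enumerate}[(I)]
\item $\cd(G,T)\leq1$.
\item $(G,T)$ is projective.
\item Every relative extension of $(G,T)$ splits.
\item $G$ acts on a profinite tree as in Theorem \ref{thm:tree}.
\end{enumerate}
If $T=G/\famS$, they hold if and only if $(G,T)$ is a retract of $(H,H/\famS)$, where $H=\coprod_xS_x\amalg F$ is a free profinite product with $F$ free.
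\end{clly}
\begin{proof}
Theorem \ref{thm:hall} gives (I)$\Rightarrow$(III), and (III)$\Rightarrow$(II) is trivial. Corollary \ref{cor:abelian} gives (II)$\Rightarrow$(I), and Theorem \ref{thm:tree} gives (I)$\Leftrightarrow$(IV). If $F$ is chosen to map onto $G$, then $(H,H/\famS)$ is a relative extension of $(G,G/\famS)$, which (III) splits. Conversely, $(H,H/\famS)$ satisfies (III), and hence (I), by the universal property; and (I) passes to retracts.
\end{proof}

To show that no other family behaves in this way we need some finite groups. The obstruction behind them is the one in \cite[Example 6.5]{Wil22} and in Pop's theorem on prosolvable subgroups of free products \cite{Pop95}.

\begin{lem}\label{lem:B}
For primes $p<\ell$ there is a finite group $B$ with trivial centre, containing elements $u,v$ of orders $p,\ell$, such that no solvable subgroup contains conjugates of both.
\end{lem}
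\begin{proof}
If $\ell\geq5$, take a $p$-cycle and an $\ell$-cycle in $\Sym_\ell$. By Galois' theorem, a non-trivial element of a solvable transitive group of prime degree fixes at most one point, whereas $\ell-p\geq2$.

For $(p,\ell)=(2,3)$ take $B=\mathrm{PGL}_2(9)$, of order $720$, acting on the projective line. Let $v(z)=z+1$ and $u(z)=\nu/z$, with $\nu$ a non-square. Then $u$ has no fixed point and lies outside $\mathrm{PSL}_2(9)\cong\Alt_6$. Suppose a solvable subgroup contains conjugates $u_1,v_1$ of $u,v$, and let $N$ be a minimal normal subgroup of it.

If $N$ is a $3$-group, it has a unique fixed point, which $u_1$ must fix. So $N$ has order prime to $3$. The centraliser of $v_1$ is a $3$-group, whence $|N|\equiv1\pmod3$. The Sylow $2$-subgroups of $B$ are dihedral of order $16$, so $N$ is a four-group, and $N=[N,v_1]\leq\Alt_6$. Every automorphism of a four-group in $\Alt_6$ is induced by its normaliser there. Hence some element of $u_1\Alt_6$ centralises $N$, and so does its $2$-part, which also lies outside $\Alt_6$. This is impossible, since four-groups in a dihedral $2$-group are self-centralising.
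\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\famS=\{S_x\}$ be a continuously indexed family. Every pair with peripheral family $\famS$ and dimension at most one is projective if and only if there is a prime $p$ such that all the $S_x$ are pro-$p$.
\end{theorem}
\begin{proof}
One direction is Corollary \ref{cor:prop}. Suppose there is no such prime. Then the ambient group $L$ has a finite quotient $Q$ with elements $a,b$ of prime orders $p<\ell$, each lying in the image of some $S_x$. Take $B,u,v$ from Lemma \ref{lem:B}, and identify $a$ with $u$ and $b$ with $v$.

Place side by side the monomial representations $Q\to\langle a\rangle\wr\Sym(Q/\langle a\rangle)$ and $Q\to\langle b\rangle\wr\Sym(Q/\langle b\rangle)$, and add trivial coordinates. We get a homomorphism
\[\sigma\colon Q\to H=B\wr\Sym_n,\qquad|\Alt_{n-1}|>|B|,\]
such that $\sigma(a)$ fixes a coordinate where its entry is $u$, and $\sigma(b)$ fixes a coordinate where its entry is $v$. Put $K=B^n$. As $B$ has trivial centre, $K=\Inn K\leq H\leq\Aut K$. By Theorem \ref{thm:criterion} it suffices to show that no subgroup $M$ satisfies condition (2) there for the composite $\famS\to Q\to\Aut K$.

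Suppose $M$ does. Since $MK=\Aut K$, it contains $K$-conjugates of $\sigma(a)$ and $\sigma(b)$, and $M\cap H$ maps onto $\Sym_n$. Let $M_1$ be the stabiliser in $M\cap H$ of the first coordinate, and let $\theta\colon M_1\to B$ be the homomorphism taking the first entry. Conjugating within the transitive group $M\cap H$, we see that $\theta(M_1)$ contains conjugates of both $u$ and $v$. But $M_1$ has the solvable normal subgroup $M\cap K$, with quotient $\Sym_{n-1}$, and the simple group $\Alt_{n-1}$ is too large to be a section of $B$. So $\theta(M_1)$ is solvable, contradicting Lemma \ref{lem:B}.
\end{proof}

\begin{rmk}
In particular, there is a non-projective pair of dimension one with a single peripheral subgroup, cyclic of order six.
\end{rmk}

\end{document}
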